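\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{\bf A finite-dimensional random attractor for the 3D viscous primitive equations with fractional noise of any Hurst index}
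\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional viscous primitive equations in a bounded cylinder, driven by additive fractional noise with Hurst index $H\in(0,1)$. We find the necessary and sufficient condition on the noise for strong solutions to exist. Under this condition alone, and for every positive heat exchange coefficient, there is a random attractor which is compact in $H^2$, attracts in the $H^2$ norm and has finite fractal dimension. Its $H^2$ radius has moments of all orders. For white noise, the $H^2$ norm has moments of all orders under every invariant measure. The main tool is a pathwise bound of size $\exp(CR\log R)$ for strong norms, where $R^2$ bounds the energy. It comes from an $L^q$ estimate in which $q-2$ is of order $1/R$.
\end{abstract}

\noindent{\it Keywords:} Primitive equations, fractional Brownian motion, random attractor, fractal dimension, moment bounds.

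\noindent{\it Mathematics Subject Classification:} 60H15, 35Q35, 37L55, 60G22.

\section{Introduction}

Let $M\subset\R^2$ be a bounded domain with smooth boundary and outer normal $n$. Put $\cO=M\times(-1,0)$, and denote the top, the bottom and the side of $\cO$ by $\Gamma_u,\Gamma_b,\Gamma_s$. The symbols $\nabla,\Delta$ refer to the horizontal variables and $\nabla_3,\Delta_3$ to all three. After the hydrostatic and continuity equations have been integrated in $z$, the stochastic primitive equations (PEs) for the horizontal velocity $v$, the temperature $T$ and the pressure $p_s=p_s(x,y,t)$ read
\begin{gather}
\partial_tv-\Delta_3v+v\cdot\nabla v+w(v)\partial_zv+fv^\perp+\nabla p_s-\int_{-1}^z\nabla T\,dz'=\dot W_1,\label{pe1}\\
\partial_tT-\Delta_3T+v\cdot\nabla T+w(v)\partial_zT=Q+\dot W_2,\\
w(v)=-\int_{-1}^z\nabla\cdot v\,dz',\qquad \int_{-1}^0\nabla\cdot v\,dz=0.
\end{gather}
The boundary conditions are
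\begin{gather}
\partial_zv|_{\Gamma_u\cup\Gamma_b}=0,\qquad v\cdot n|_{\Gamma_s}=0,\qquad \partial_nv\times n|_{\Gamma_s}=0,\label{bc1}\\
(\partial_zT+\alpha T)|_{\Gamma_u}=0,\qquad \partial_zT|_{\Gamma_b}=0,\qquad\partial_nT|_{\Gamma_s}=0.\label{bc2}
\end{gather}
Here $f\in L^\infty(M)$ is the Coriolis parameter, $Q\in L^2(\cO)$ is a heat source, $\alpha>0$, and $W=(W_1,W_2)$ is a fractional Wiener process with Hurst index $H$. As in \cite{Zh}, the depth, viscosities and diffusivities are set equal to one.

The analysis of the PEs goes back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved that strong solutions are global, and Kukavica and Ziane \cite{KZ} treated no-slip conditions. Ju \cite{Ju} constructed the deterministic global attractor, whose dimension is finite by \cite{Ch,JT,Ju2}. The classical $H^1$ bounds are at least doubly exponential in the data. For the unforced, horizontally periodic problem, Kashiwabara \cite{Ka} recently reduced their exponential part to $\exp(C|v_0|_{L^2}^2)$.

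With white noise, global strong solutions were obtained in \cite{GH,DGTZ,BS}, and Guo and Huang \cite{GH} found an attractor for the weak topology of $H^1$. The work closest to ours is that of Zhou \cite{Zh}. He proved that \eqref{pe1}--\eqref{bc2} has a compact random attractor in $H^1$ if $H>\frac12$, $\alpha>\frac18$, and the noise satisfies a summability condition that involves five spatial derivatives. His compactness method was applied to other models and noises in \cite{WZ,ZZ}. It gives no information on the dimension of the attractor.

The obstacle to such information has been a lack of moments. On the torus, Glatt-Holtz, Kukavica, Vicol and Ziane \cite{GKVZ} constructed invariant measures from logarithmic moment bounds. Also on the torus, Lin, Liu and Lu \cite{LLL} recently showed that the logarithm of the Lipschitz constant of the flow has a moment of some order less than one, and used this to prove a spectral gap. A dimension estimate through the ergodic theorem calls for the first moment. To our knowledge, neither finite dimensionality of the random attractor nor moments of all orders for strong norms have been proved for the 3D PEs with additive Gaussian noise, even if the noise is smooth in space and white in time.

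We prove both, for all $H\in(0,1)$, all $\alpha>0$ and every noise of the form \eqref{noise} below for which strong solutions exist. There are three difficulties.

The first is the pressure. Its contribution to the $L^q$ balance is critical with respect to the energy, so Gronwall's inequality costs a factor $\exp(CR^2)$ when $|v|_{L^2}\le R$. Even Gaussian tails of $R$ then give only small moments. We show that the pressure term carries the factor $(q-2)R$, so that viscosity absorbs it when $q=2+c/R$. Passing from this $q$ to $H^2$ costs only $\exp(CR\log R)$.

The second is the energy. There is no It\^o formula when $H\ne\frac12$, yet we need the tails of $R$ to be lighter than exponential. We subtract a damped Ornstein--Uhlenbeck (O-U) process, as in \cite{CF}, and choose its damping anew on each unit interval according to the path. (A path-dependent damping was used for the Burgers equation in \cite{DD}.) Gaussian concentration then gives the required tails for every $H>0$.

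The third is the roughness of the noise. Under the optimal hypothesis, the terms coupling the solution to the O-U process just fail to be controlled by the energy. We bound them by an arbitrarily small power of the strong norm, and take this power to be of order $1/R$.

Section 2 fixes the setting. The results are stated in Section 3 and proved in Section 4. The a priori estimates are collected in Section 5.

\section{Preliminaries}

Constants $C,c>0$ may depend on $M,\alpha,f,Q,H$ and the covariance of $W$. They never depend on the solution or on $\omega$. We write $|\cdot|_p$ for the norm of $L^p(\cO)$ or $L^p(M)$, $|\cdot|_{p,r}$ for the norm of $L^p(M;L^r(-1,0))$, and $\bar\phi=\int_{-1}^0\phi\,dz$.

Let $\Pi$ be the orthogonal projection of $L^2(M)^2$ onto gradients. We use two classical facts for $1<r<\infty$: the operator $\Pi$ is bounded on $L^r$, and the Neumann problem on $M$ has $W^{2,r}$ regularity. By interpolation the constants are locally uniform in $r$. Put $Pv=v-\Pi\bar v$ and
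\[
\cH=PL^2(\cO)^2\times L^2(\cO),\qquad \cV=\{(v,T)\in\cH\cap H^1(\cO)^3:\ v\cdot n|_{\Gamma_s}=0\}.
\]
The form $|\nabla_3v|_2^2+|\nabla_3T|_2^2+\alpha\int_{\Gamma_u}T^2$ is coercive on $\cV$. It defines a positive self-adjoint operator $A=(A_1,A_2)=(-P\Delta_3,-\Delta_3)$ on $\cH$ with compact inverse. Its domain consists of the elements of $\cV\cap H^2(\cO)^3$ satisfying \eqref{bc1}--\eqref{bc2}, and the graph norm is equivalent to the $H^2$ norm; see \cite{CT,PTZ}. We set $\|U\|_s=|A^{s/2}U|_2$, and use the same notation for each component. By interpolation, $\|U\|_{H^s}\le C\|U\|_s$ for $0\le s\le2$.

Similarly, $L$ denotes $-\Delta$ on $L^2(M)^2$ with the lateral conditions in \eqref{bc1}. It is positive and self-adjoint, with $D(L)\subset H^2(M)^2$. It acts on functions on $\cO$ for each fixed $z$.

For $U=(v,T)$ and $U'=(v',T')$ let
\begin{gather*}
B(U,U')=\big(P[v\cdot\nabla v'+w(v)v'_z],\ v\cdot\nabla T'+w(v)T'_z\big),\\
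EU=\Big(P\Big[fv^\perp-\int_{-1}^z\nabla T\,dz'\Big],\ 0\Big),\qquad \mathbf Q=(0,Q).
\end{gather*}
Then $|EU|_2\le C\|U\|_1$. Each of the two components of $B(U,U')$ is orthogonal to the corresponding component of $U'$.

\begin{lemma}
For $0<s<1$ and $0<\eta\le\frac12$,
\begin{align}
|B(U,U')|_2&\le C_s\|U\|_{1+s}\|U'\|_{2-s},\label{B1}\\
|\langle B(U,U'),U''\rangle|&\le C_s\|U\|_1\|U'\|_{2-s}\|U''\|_s,\label{B2}\\
|B(U,U')|_2+|B(U',U)|_2&\le C\eta^{-1}\|U'\|_2\|U\|_1^{1-\eta}\|U\|_2^\eta.\label{B3}
\end{align}
\end{lemma}
\begin{proof}
Sobolev's inequality on $M$ and Minkowski's inequality give
\begin{equation}\label{aniso}
|\phi|_{2/(1-s),2}\le C_s\|\phi\|_{H^s},\qquad |\phi|_{4,2}^2\le C|\phi|_2\|\phi\|_{H^1},\qquad |\phi|_{2/\eta,2}\le C\eta^{-1}\|\phi\|_{H^1}.
\end{equation}
Moreover $|(v,w(v))|_{r,\infty}\le C(|v|_{r,2}+|\nabla_3v|_{r,2})$ for every $r$. H\"older's inequality on $M$ now yields \eqref{B1} and \eqref{B2}. For \eqref{B3}, put the factor containing $U'$ in $L^{2/\eta}(M)$. For the other factor use $|\phi|_{2/(1-\eta),2}\le|\phi|_2^{1-2\eta}|\phi|_{4,2}^{2\eta}\le C|\phi|_2^{1-\eta}\|\phi\|_{H^1}^\eta$.
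\end{proof}

For $I=[s,t]$ let $\X(I)=H^1(I;\cH)\cap L^2(I;D(A))$. This space embeds in $C(I;\cV)$ and in $L^4(I;D(A^{3/4}))$. Fix $\gamma=H/8$. If $|I|\le2$, the mild solution of $y'+Ay=g$ satisfies the standard estimates
\begin{align}
\sup_I\|y\|_1^2+\int_I\|y\|_2^2&\le 2\|y(s)\|_1^2+2\int_I|g|_2^2,\label{L1}\\
\|y\|_{C^\gamma(I;D(A^{3/4}))}&\le C\big(\|y(s)\|_2+\|g\|_{L^\infty(I;\cH)}\big),\label{L2}\\
\sup_I\|y\|_2&\le C\big(\|y(s)\|_2+\|g\|_{C^\gamma(I;\cH)}\big).\label{L3}
\end{align}
The first follows by testing with $Ay$. The others follow from Duhamel's formula, the bound $\|A^ae^{-tA}\|\le Ct^{-a}$ and $\gamma<\frac14$.

We turn to the noise. Let $B_k^H$ be independent two-sided fractional Brownian motions with index $H\in(0,1)$, and let
\begin{equation}\label{noise}
W(t)=\sum_kg_kB_k^H(t),\qquad g_k\in\cH,\qquad\sum_k|g_k|_2^2<\infty.
\end{equation}
The $g_k$ need not be eigenvectors of $A$. We realize $W(t,\omega)=\omega(t)$ on the space $\Omega$ of locally H\"older paths $\R\to\cH$ which vanish at $0$ and grow at most polynomially, with the completed law $\PP$. The shifts $\vartheta_t\omega=\omega(t+\cdot)-\omega(t)$ preserve $\PP$. They are mixing, because the increments are Gaussian and their correlations tend to zero; see also \cite{GS}. In particular $\vartheta_1$ is ergodic. Our hypothesis on the noise will be
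\begin{equation}\label{N}
\sum_k|A^{1-H}g_k|_2^2<\infty.
\end{equation}

For $\beta\ge0$ the stationary solution of $dZ^\beta+(A+\beta)Z^\beta dt=dW$ is
\[
Z^\beta(t,\omega)=\int_0^\infty(A+\beta)e^{-r(A+\beta)}\big(\omega(t)-\omega(t-r)\big)\,dr=Z^\beta(0,\vartheta_t\omega).
\]
We write $Z=Z^0$. Recall that $\E B_k^H(t)B_k^H(s)=c_H\int_\R(e^{it\xi}-1)(e^{-is\xi}-1)|\xi|^{-1-2H}d\xi$. Since $\int_0^\infty ae^{-ar}(1-e^{-ir\xi})dr=i\xi/(a+i\xi)$, it follows that for $e,e'\in\cH$
\begin{equation}\label{spec}
\E\langle Z^\beta(t),e\rangle\langle Z^\beta(t'),e'\rangle=c_H\sum_k\int_\R e^{i(t-t')\xi}\langle G_\xi g_k,e\rangle\overline{\langle G_\xi g_k,e'\rangle}\,|\xi|^{1-2H}d\xi,
\end{equation}
where $G_\xi=(A+\beta+i\xi)^{-1}$ and the bar denotes complex conjugation. Summing over an eigenbasis of $A$ and rescaling $\xi$, we obtain
\begin{align}
\E\|Z^\beta(t)\|_s^2&=c_H'\sum_k|A^{s/2}(A+\beta)^{-H}g_k|_2^2,\label{var}\\
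\E\|Z^\beta(t)-Z^\beta(t')\|_s^2&\le C|t-t'|^{2a}\sum_k|A^{s/2}(A+\beta)^{a-H}g_k|_2^2,\qquad0\le a\le H.\label{incr}
\end{align}

We use the following facts on Gaussian variables \cite{Bo}. Let $\Xi=\sup_j|\xi_j|$ for a countable centered Gaussian family. If $\PP(\Xi<\infty)>0$, then $\E\Xi<\infty$, $(\E\Xi^p)^{1/p}\le C\sqrt p\,\E\Xi$ for $p\ge1$, and
\begin{equation}\label{conc}
\PP(\Xi>\E\Xi+r)\le e^{-r^2/(2\varsigma^2)}\quad(r>0),\qquad\varsigma^2=\sup_j\E\xi_j^2.
\end{equation}
We call $\varsigma^2$ the weak variance of $\Xi$.

\begin{proposition}\label{p:zeta}
Assume \eqref{N}. Then $\|Z(0)\|_2$ and
\[
\zeta=\|Z\|_{C^\gamma([-2,0];D(A^{3/4}))}+\sup_{p\ge2}p^{-2}\|Z\|_{L^p(-2,0;D(A))}
\]
are almost surely finite and have Gaussian tails.
\end{proposition}
\begin{proof}
By \eqref{var}, $(\E\|Z(t)\|_2^p)^{1/p}\le C\sqrt p$. The supremum in $\zeta$ is at most $C\sum_{j\ge2}j^{-2}\|Z\|_{L^j(-2,0;D(A))}$, which therefore has finite mean. The H\"older norm is finite by \eqref{incr} with $s=\frac32$, $a=H/4$, and Kolmogorov's criterion. Now apply \eqref{conc}.
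\end{proof}

When \eqref{N} holds, we replace $\Omega$ by the invariant set of full measure on which $\zeta(\vartheta_t\omega)<\infty$ for all $t$.

\begin{definition}
A strong solution of \eqref{pe1}--\eqref{bc2} on $I=[s,t]$ for the path $\omega$ is a function $U\in C(I;\cV)\cap L^2(I;D(A))$ such that
\[
U(r)+\int_s^r\big(AU+B(U,U)+EU-\mathbf Q\big)=U(s)+\omega(r)-\omega(s),\qquad r\in I.
\]
\end{definition}
Under \eqref{N}, this means that $Y=U-Z$ belongs to $\X(I)$ and
\begin{equation}\label{Y}
Y'+AY=\mathbf Q-EU-B(U,U).
\end{equation}
Equivalently, $Y'+AY+B(Y,Y)=\cF$, where
\begin{equation}\label{F}
\cF=\mathbf Q-E(Y+Z)-B(Z,Z)-B(Y,Z)-B(Z,Y).
\end{equation}

Finally we recall the criterion of Crauel, Debussche and Flandoli. A set $\mathcal B\subset\cV$ is called attracting at time $t$ if $\operatorname{dist}_\cV(S(t,s;\omega)\cG,\mathcal B)\to0$ as $s\to-\infty$ for every bounded $\cG\subset\cV$. Here $\operatorname{dist}$ is the Hausdorff semidistance.

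\begin{theorem}[{\cite[Theorem 2.2]{CDF}}]\label{t:CDF}
Let $S(t,s;\omega):\cV\to\cV$, $s\le t$, satisfy
\[
S(t,r;\omega)S(r,s;\omega)=S(t,s;\omega)=S(t-s,0;\vartheta_s\omega).
\]
Suppose that $S(t,s;\omega)x$ is continuous in $x$, measurable in $\omega$ and right continuous in $s$, and that almost surely there is a compact attracting set at time $0$. Then there is a random attractor: a measurable family of nonempty compact sets $\cA(\omega)$ such that, almost surely, $S(t,s;\omega)\cA(\vartheta_s\omega)=\cA(\vartheta_t\omega)$ and $\cA(\vartheta_t\omega)$ is the smallest closed attracting set at time $t$.
\end{theorem}

\section{Main Result}

Put
\[
\sigma=\min\Big\{2,\frac1{1-H}\Big\}\in(1,2].
\]

\begin{theorem}\label{t:main}
Let $H\in(0,1)$, $\alpha>0$ and $Q\in L^2(\cO)$, and assume \eqref{N}. Then the solution operator $S(t,s;\omega)$ of \eqref{pe1}--\eqref{bc2} has a random attractor $\cA(\omega)$ in $\cV$, with the following properties.
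\begin{enumerate}
\item[(1)] Almost surely, $\cA(\omega)$ is a compact subset of $D(A)\subset H^2(\cO)^3$, and for every bounded $\cG\subset\cV$
\[
\operatorname{dist}_{H^2}\big(S(0,s;\omega)\cG,\cA(\omega)\big)\to0\qquad\text{as }s\to-\infty.
\]
\item[(2)] The radius $\|\cA\|=\sup_{U\in\cA}\|U\|_2$ satisfies
\[
\E\exp\big([\log(e+\|\cA\|)]^a\big)<\infty\qquad\text{for every }0<a<\sigma.
\]
In particular $\E\|\cA\|^p<\infty$ for all $p<\infty$.
\item[(3)] There is a deterministic $d<\infty$ such that, almost surely, the fractal (upper box-counting) dimension of $\cA(\omega)$ in $H^2(\cO)^3$ is at most $d$.
\end{enumerate}
\end{theorem}

The next theorem provides the solution operator, and shows that \eqref{N} cannot be weakened in the class of strong solutions.

\begin{theorem}\label{t:wp}
Let $H\in(0,1)$, $\alpha>0$, $Q\in L^2(\cO)$, and let $W$ be as in \eqref{noise}.
\begin{enumerate}
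\item[(1)] If \eqref{N} holds, then for all $\omega\in\Omega$, $s\in\R$ and $x\in\cV$ there is a unique global strong solution $S(\cdot,s;\omega)x$ with value $x$ at time $s$. It is locally Lipschitz in $x$ for the norm of $\cV$, measurable in $\omega$ and right continuous in $s$.
\item[(2)] If \eqref{N} fails, then almost surely there is no strong solution on any interval of positive length.
\end{enumerate}
\end{theorem}

Both results rest on a deterministic estimate.

\begin{theorem}\label{t:det}
Let $I=[s,t]$ with $|I|\le2$, and let $Y=(u,\theta)\in\X(I)$ solve $Y'+AY+B(Y,Y)=\cF$. Put
\[
R=1+\sup_I|u|_2,\qquad K=2+\|Y(s)\|_1+\|\cF\|_{L^2(I;\cH)}.
\]
Then, with $C$ depending only on $M$ and $\alpha$,
\[
\sup_I\|Y\|_1^2+\int_I\|Y\|_2^2\le K^{CR}.
\]
\end{theorem}

\begin{corollary}\label{c:inv}
Let $H=\frac12$ and $\sum_k\|g_k\|_1^2<\infty$. The Markov semigroup of \eqref{pe1}--\eqref{bc2} has an invariant probability measure on $\cV$. Every such measure $\mu$ satisfies
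\[
\int\exp\big([\log(e+\|U\|_2)]^a\big)\,\mu(dU)<\infty\qquad\text{for every }0<a<2.
\]
\end{corollary}

\begin{remark}
(1) The noise in \cite{Zh} is diagonal. Its covariance has eigenvalues $\lambda_{i,j}$ on the eigenvectors of $A_j$, whose eigenvalues are $\gamma_{i,j}$. In that case \eqref{N} reads $\sum\lambda_{i,j}\gamma_{i,j}^{2-2H}<\infty$. Theorem 3.1 of \cite{Zh} (arXiv version) assumes $\sum\lambda_{i,j}^{1/2}\gamma_{i,j}^{5/2}<\infty$, together with $H>\frac12$ and $\alpha>\frac18$. For $H=\frac12$, well-posedness results of the type of Theorem \ref{t:wp}(1) are known; see \cite{GH,DGTZ,BS}.

(2) The value $\alpha=0$ cannot be included. In that case adding a constant to $T$ maps solutions to solutions, so no bounded set is attracting.

(3) Theorem \ref{t:det} does not improve on a bound of the type in \cite{Ka} when $K$ is extremely large compared with $R$. Its use is that, after a short time, parabolic smoothing makes the $H^1$ norm of the datum polynomial in the energy. The exponent $R^2$ then becomes $R\log R$. We do not know whether a polynomial bound $K^C$ holds, and we do not claim that $\sigma$ is optimal.
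\end{remark}

\section{Proof Of Main Result}

This section uses Theorem \ref{t:det} and Lemmas \ref{l:H2} and \ref{l:lip}. They are proved in the appendix.

\subsection{Proof Of Theorem \ref{t:wp}}

We begin with two estimates, both under \eqref{N}. Put $p_H=2/(1-H)$.

\begin{lemma}\label{l:energy}
There are constants $c_0,C_0,C>0$ and an equivalent norm $|\cdot|_*$ on $\cH$ such that, for every strong solution $U$ and every $\beta\ge0$, the function $Y=U-Z^\beta$ satisfies
\[
\frac d{dt}|Y|_*^2+2c_0|Y|_*^2+\frac12\|Y\|_1^2\le C_0\|Z^\beta\|_{2-H}^{p_H}|Y|_*^2+C\big(1+\|Z^\beta\|_1^2+\beta^2|Z^\beta|_2^2\big).
\]
\end{lemma}
\begin{proof}
The difference $Z-Z^\beta$ solves $y'+Ay=\beta Z^\beta$ on $\R$, so it lies in $\X(I)$ for compact $I$. Hence so does $Y=(u,\theta)$, and
\[
Y'+AY+B(U,Y)+B(U,Z^\beta)+EY=\mathbf Q-EZ^\beta+\beta Z^\beta.
\]
Let $|Y|_*^2=|u|_2^2+\kappa|\theta|_2^2$ with $\kappa\ge1$, and test with $(u,\kappa\theta)$. The term $B(U,Y)$ drops out, and so does the Coriolis part of $EY$. The rest of $EY$ contributes at most $|\nabla\theta|_2|u|_2\le\frac14(\|u\|_1^2+\kappa\|\theta\|_1^2)$ once $\kappa$ is large. This is why no lower bound on $\alpha$ is needed. By \eqref{B2} with $s=H$, the term $B(U,Z^\beta)$ contributes at most
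\[
C\|U\|_1\|Z^\beta\|_{2-H}\|Y\|_1^H|Y|_2^{1-H}\le\tfrac18\big(\|Y\|_1^2+\|Z^\beta\|_1^2\big)+C\|Z^\beta\|_{2-H}^{p_H}|Y|_2^2.
\]
The inequalities of Young and Poincar\'e finish the proof.
\end{proof}

\begin{lemma}\label{l:H1}
Let $U=Y+Z$ be a strong solution on $I=[s,t]\subset[-2,0]$. Suppose that $\sup_I|Y|_2^2+\int_I\|Y\|_1^2\le R^2$ with $R\ge1$. Then
\[
X:=1+\sup_I\|Y\|_1^2+\int_I\|Y\|_2^2\le\big(2+R+\zeta+\|Y(s)\|_1\big)^{CR}.
\]
\end{lemma}
\begin{proof}
Let $0<\eta\le\frac14$. H\"older's inequality with exponents $1/\eta$, $1/(1-2\eta)$, $1/\eta$ gives
\[
\int_I\|Z\|_2^2\|Y\|_1^{2-2\eta}\|Y\|_2^{2\eta}\le X^\eta\int_I\|Z\|_2^2\|Y\|_1^{2-4\eta}\|Y\|_2^{2\eta}\le C\eta^{-4}\zeta^2R^2X^{2\eta}.
\]
By \eqref{B1} and \eqref{B3}, the force \eqref{F} therefore satisfies $\|\cF\|_{L^2(I;\cH)}\le C\eta^{-3}(R+\zeta)^2X^\eta$. Theorem \ref{t:det} yields
\[
X\le\big[C\eta^{-3}(R+\zeta+\|Y(s)\|_1)^2X^\eta\big]^{C_1R},
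\]
with $C$ and $C_1\ge2$ independent of $\eta$. Take $\eta=1/(2C_1R)$. The right side then contains the factor $X^{1/2}$, by which we may divide since $X<\infty$.
\end{proof}

\noindent{\bf Step 1: Existence.} Consider the mild form of \eqref{Y} in the space $L^4(s,s+\tau;D(A^{3/4}))$, with norm $\|\cdot\|$. By \eqref{L1} and \eqref{B1} with $s=\frac12$, the Duhamel term has norm at most
\[
C\big(\tau^{1/2}+\tau^{1/4}\|Y+Z\|+\|Y+Z\|^2\big).
\]
Its Lipschitz constant on the ball $\|Y\|\le\delta$ is at most $C(\tau^{1/4}+\delta+\|Z\|)$. The norms of $Z$ and of $e^{-(\cdot-s)A}Y(s)$ tend to zero with $\tau$. So the contraction principle gives a local solution, which lies in $\X$.

After a shift we may take $s=-2$. Suppose that the maximal existence time $t_*$ is at most $0$. Lemma \ref{l:energy} with $\beta=0$ and Lemma \ref{l:H1} bound $X$ on $[-2,t]$, $t<t_*$, in terms of $\zeta$ and $\|x\|_1$ only. Thus the right side of \eqref{Y} is in $L^2(-2,t_*;\cH)$. Then $Y$ has a limit in $\cV$ at $t_*$ and can be continued, a contradiction. Repeating the argument gives a global solution.

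\medskip\noindent{\bf Step 2: Uniqueness and continuity.} Let $U_i=Y_i+Z_i$, $i=1,2$, be solutions, possibly for different paths. Put $D=Y_1-Y_2$ and $j=1+\|U_1\|_{3/2}+\|U_2\|_{3/2}$. The right sides of \eqref{Y} differ in $\cH$ by at most $Cj(\|D\|_{3/2}+\|Z_1-Z_2\|_{3/2})$. Testing with $AD$ gives
\begin{equation}\label{diff}
\frac d{dt}\|D\|_1^2+\|D\|_2^2\le Cj^4\|D\|_1^2+Cj^2\|Z_1-Z_2\|_{3/2}^2.
\end{equation}
Since $j^4$ is integrable, solutions are unique. By Step 1, on sets where $\|x\|_1$ and $\zeta$ are bounded, the solution on a subinterval of $[-2,0]$ is a Lipschitz function of $(x,Z)\in\cV\times C([-2,0];D(A^{3/4}))$. This gives the assertions on $x$ and $\omega$. Right continuity in $s$ follows from $S(t,s)x=S(t,s')S(s',s)x$, because the Lipschitz constants are uniform in $s'$. Uniqueness also gives the two identities required in Theorem \ref{t:CDF}.

\medskip\noindent{\bf Step 3: Necessity of \eqref{N}.} Assume only \eqref{noise}, and let $U$ be a strong solution on some interval. By \eqref{B1}, $U-Z$ is a mild solution of \eqref{Y} with initial value in $\cH$ and right side in $L^2(\cH)$. Hence $U-Z$, and with it $Z$, belongs to $L^2(a,b;D(A))$ for some rationals $a<b$. If this event has positive probability for some pair $(a,b)$, then $\E\int_a^b\|Z\|_2^2<\infty$ by the Gaussian facts of Section 2. By \eqref{var}, this is \eqref{N}.\qed

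\subsection{Tail Estimates For O-U Processes And For The Energy}

From now on \eqref{N} is assumed.

\begin{lemma}\label{l:OU}
There is a constant $C_2$ such that, for every $\beta\ge1$, the inequalities
\begin{equation}\label{good}
C_0\int_0^1\|Z^\beta\|_{2-H}^{p_H}\le c_0,\qquad\beta\|Z^\beta\|_{L^2(0,1;\cH)}+\sup_{[0,1]}|Z^\beta|_2\le C_2\beta^{1/\sigma}
\end{equation}
hold with probability at least $1-Ce^{-c\beta}$.
\end{lemma}
\begin{proof}
Let $\phi:[0,1]\to\cH$ take values in the span of finitely many eigenvectors of $A$, and extend it by zero. By \eqref{spec},
\begin{equation}\label{weak}
\E\Big(\int_0^1\langle A^{s/2}Z^\beta,\phi\rangle\,dt\Big)^2\le c_H\int_\R\Big(\sum_k|A^{s/2}G_\xi g_k|_2^2\Big)|\xi|^{1-2H}|\hat\phi(\xi)|_2^2\,d\xi.
\end{equation}

Let $\Xi_1$ be the norm of $A^{1-H/2}Z^\beta$ in $L^{p_H}(0,1;\cH)$. By \eqref{var} and \eqref{N}, $\E\Xi_1\le C\beta^{-H/2}$. For $s=2-H$ the sum in \eqref{weak} is at most $C\|A^{H/2}G_\xi\|^2\le C(\beta+|\xi|)^{H-2}$. If $\phi$ is in the unit ball of $L^{p_H'}(0,1;\cH)$, then $|\hat\phi|_2^2$ is bounded in $L^{1/(1-H)}(\R)$, by the Hausdorff--Young inequality for Hilbert-valued functions. The weak variance of $\Xi_1$ is therefore at most
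\[
C\Big(\int_\R(\beta+|\xi|)^{1-2/H}|\xi|^{1/H-2}d\xi\Big)^H=C\beta^{-1}.
\]
The integral converges for all $0<H<1$. For large $\beta$, \eqref{conc} now gives the first inequality in \eqref{good} with the stated probability. Bounded $\beta$ are covered by enlarging $C$.

Let $\Xi_2=\beta\|Z^\beta\|_{L^2(0,1;\cH)}$. By \eqref{var}, $\E\Xi_2\le C\beta^{1-H}\le C\beta^{1/\sigma}$. Apply \eqref{weak} with $s=0$ and $\|\phi\|_{L^2}\le1$, so that $\hat\phi$ is bounded in $L^2\cap L^\infty$. The multiplier $\beta^2(\beta+|\xi|)^{-2}|\xi|^{1-2H}$ is at most $\beta^{1-2H}$ if $H\le\frac12$. It is at most $1+|\xi|^{1-2H}1_{\{|\xi|\le1\}}$ if $H>\frac12$. In both cases the weak variance of $\Xi_2$ is at most $C\beta^{2/\sigma-1}$.

Finally, $\Xi_3=\sup_{[0,1]}|Z^\beta|_2$ has mean and weak variance bounded uniformly in $\beta$. This follows from \eqref{var}, from \eqref{incr} with $s=0$, $a=H$, and from Kolmogorov's criterion. Apply \eqref{conc} to $\Xi_2$ and $\Xi_3$ with $r=\beta^{1/\sigma}$, and recall that $\sigma\le2$.
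\end{proof}

\begin{lemma}\label{l:abs}
There are $c_1>0$ and a random variable $r$, with $\E e^{cr^\sigma}<\infty$ for some $c>0$, such that almost surely every strong solution on $[s,0]$, $s\le-2$, satisfies
\[
\sup_{[-2,0]}|U|_2^2+\int_{-2}^0\|U\|_1^2\le C\big(e^{c_1s}|U(s)|_2+r\big)^2.
\]
\end{lemma}
\begin{proof}
Let $b(\omega)$ be the least integer $\beta\ge1$ for which \eqref{good} holds, and put $\rho=b^{1/\sigma}$. Lemma \ref{l:OU} gives $\PP(b>\beta)\le Ce^{-c\beta}$, hence $(\E\rho^p)^{1/p}\le Cp^{1/\sigma}$ for $p\ge1$.

Lemma \ref{l:energy} holds path by path, so we may take $\beta=b(\omega)$ in it. The first inequality in \eqref{good} also bounds $\int_0^1\|Z^\beta\|_1^2$. With $c_1=c_0/2$, Gronwall's inequality gives
\[
|U(1)|_*\le e^{-c_1}|U(0)|_*+C\rho,\qquad\sup_{[t,1]}|U|_2^2+\int_t^1\|U\|_1^2\le C(|U(t)|_2+\rho)^2
\]
for solutions on $[0,1]$ and on $[t,1]\subset[0,1]$, respectively. The same holds on $[-j,-j+1]$ with $\rho(\vartheta_{-j}\omega)$ in place of $\rho$. Use the second inequality from $s$ to the next integer, iterate the first up to time $-2$, and use the second twice more. This proves the estimate with
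\[
r(\omega)=\sum_{j\ge1}e^{-c_1j}\rho(\vartheta_{-j}\omega).
\]
By Minkowski's inequality $(\E r^p)^{1/p}\le Cp^{1/\sigma}$, which gives the exponential moment.
\end{proof}

\subsection{Proof Of Theorem \ref{t:main}}

Call a solution on $[s,0]$ \emph{remote} if $s\le-2$ and $e^{c_1s}|U(s)|_2\le1$. All solutions starting in a given bounded set are remote once $s$ is sufficiently negative.

\medskip\noindent{\bf Step 1: The absorbing set and its moments.} Let $U=Y+Z$ be remote. By Lemma \ref{l:abs},
\[
\sup_{[-2,0]}|Y|_2^2+\int_{-2}^0\|Y\|_1^2\le R^2,\qquad R:=C(1+r+\zeta),
\]
where we take $C\ge2$. Since $\sigma\le2$, Proposition \ref{p:zeta} shows that $\E e^{cR^\sigma}<\infty$ for some $c>0$.

There is a time $s_1\in[-2,-\frac32]$ with $\|Y(s_1)\|_1^2\le2R^2$. Lemma \ref{l:H1} on $[s_1,0]$ gives $X\le R^{CR}$. There is then a time $s_2\in[-\frac32,-1]$ with $\|Y(s_2)\|_2^2\le2X$. Lemma \ref{l:H2} on $[s_2,0]$ yields
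\begin{equation}\label{J}
\|U\|_{C^\gamma([-1,0];D(A^{3/4}))}+\|U(0)-Z(0)\|_2\le J(\omega):=R^{CR}.
\end{equation}
Thus $\mathcal B(\omega)=\{x:\|x-Z(0,\omega)\|_2\le J(\omega)\}$ absorbs every bounded set at time $0$. It is compact in $\cV$, so Theorem \ref{t:CDF} provides the attractor $\cA(\omega)\subset\mathcal B(\omega)$.

For $0<a<\sigma$ we have $(R\log R)^a=o(R^\sigma)$ as $R\to\infty$. Together with Proposition \ref{p:zeta} this gives
\begin{equation}\label{Jmom}
\E\exp\big([\log(e+J+\|Z(0)\|_2)]^a\big)<\infty.
\end{equation}
Taking $1<a<\sigma$, we see that $J$ and $\|\cA\|$ have moments of all orders. This proves (2).

\medskip\noindent{\bf Step 2: Attraction in $H^2$.} Let $\mathcal C(\omega)$ be the closure in $\cV$ of the set of values at time $-1$ of remote solutions. It is closed and attracting at time $-1$, so it contains $\cA(\vartheta_{-1}\omega)$. By \eqref{J} and Lemma \ref{l:lip},
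\begin{equation}\label{smooth}
\|S(0,-1;\omega)x-S(0,-1;\omega)x'\|_2\le e^{\ell(\omega)}|x-x'|_2,\qquad\ell:=CJ^4,
\end{equation}
for any two such values $x,x'$. The inequality extends to $\mathcal C(\omega)$, because $S(0,-1;\omega)$ is continuous and $\|\cdot\|_2$ is lower semicontinuous on $\cV$.

The set $\cA(\omega)=S(0,-1;\omega)\cA(\vartheta_{-1}\omega)$ lies in $D(A)$ by Step 1, and is compact there by \eqref{smooth}. For bounded $\cG$ and very negative $s$,
\[
\operatorname{dist}_{D(A)}\big(S(0,s;\omega)\cG,\cA(\omega)\big)\le e^{\ell(\omega)}\operatorname{dist}_\cH\big(S(-1,s;\omega)\cG,\cA(\vartheta_{-1}\omega)\big).
\]
The right side tends to zero, which proves (1).

\medskip\noindent{\bf Step 3: The dimension.} We use the covering argument for smoothing maps; compare \cite{EMZ} and, for random systems, \cite{SZ}. The essential input is that $\E\ell<\infty$, by Step 1.

Put $\delta=e^{-1-\E\ell}$. Cover the closed unit ball of $D(A)$ by $N$ sets of $\cH$-diameter at most $\delta$. The number $N$ is finite and deterministic. Write $\cA_j=\cA(\vartheta_{-j}\omega)$. A subset of $\cA_{j+1}$ of $D(A)$-diameter at most $h$ splits into $N$ pieces of $\cH$-diameter at most $\delta h$. By \eqref{smooth}, their images in $\cA_j$ have $D(A)$-diameter at most $\delta e^{\ell(\vartheta_{-j}\omega)}h$.

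The flow maps $\cA_{j+1}$ onto $\cA_j$, and $\cA_k$ has diameter at most $2J(\vartheta_{-k}\omega)$. Hence $\cA_0$ is covered by $N^k$ sets of diameter at most $h_k$, where
\[
\log h_k=\log\big(2J(\vartheta_{-k}\omega)\big)+k\log\delta+\sum_{j=0}^{k-1}\ell(\vartheta_{-j}\omega).
\]
Both $\ell$ and $\log J$ are integrable, so Birkhoff's theorem gives $k^{-1}\log h_k\to-1$ almost surely. Thus (3) holds with $d=\log N$.\qed

\begin{proof}[Proof of Corollary \ref{c:inv}]
The semigroup is Feller by Theorem \ref{t:wp}, and its transition law from $x$ at time $t$ is the law of $S(0,-t;\cdot)x$. By \eqref{J}, for $t\ge2$ and $|x|_2\le e^{c_1t}$ we have $\|S(0,-t;\cdot)x\|_2\le J+\|Z(0)\|_2$. For $x=0$ this gives tightness in $\cV$, so the Krylov--Bogoliubov theorem applies. If $\mu$ is any invariant probability measure, then
\[
\mu(\|U\|_2>\lambda)\le\mu(|U|_2>e^{c_1t})+\PP(J+\|Z(0)\|_2>\lambda).
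\]
Let $t\to\infty$ and use \eqref{Jmom}.
\end{proof}

\section{Appendix: A Priori Estimates}

Sections 5.1--5.3 prove Theorem \ref{t:det}. We use its notation, and write $\cF=(F,G)$ and $w=w(u)$. The symbol $\cK$ stands for any quantity of the form $K^{CR}$. Testing the equation with $Y$ gives
\begin{equation}\label{en}
\sup_I|Y|_2^2+\int_I\|Y\|_1^2\le CK^2.
\end{equation}
The tests and integrations by parts below are legitimate for $Y\in\X(I)$, since $Y\in L^\infty(I;L^6)$ and $Y(t)\in H^2\subset L^\infty$ for almost every $t$.

\subsection{The Pressure}

Since $u\cdot\nabla u+wu_z=\nabla\cdot(u\otimes u)+(wu)_z$, the velocity equation is
\begin{equation}\label{u}
\partial_tu-\Delta_3u+u\cdot\nabla u+wu_z+\nabla p=F_1:=F-\Pi\Delta\bar u,
\end{equation}
where $p=p(x,y,t)$ has mean zero and $\nabla p=-\Pi\,\nabla\cdot\overline{u\otimes u}$.

The term $\Pi\Delta\bar u$ is of lower order. Indeed, $\Delta\bar u=\nabla^\perp\operatorname{curl}\bar u$. With $\tau=n^\perp$, the boundary conditions give
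\[
\operatorname{curl}\bar u=\partial_n\bar u\cdot\tau-\partial_\tau\bar u\cdot n=\bar u\cdot\partial_\tau n\qquad\text{on }\partial M.
\]
Let $\nu$ be a smooth extension of $\partial_\tau n$ to $\overline M$. Then $\operatorname{curl}\bar u-\nu\cdot\bar u\in H^1_0(M)$, and $\Pi\nabla^\perp$ vanishes on $H_0^1(M)$. So $\Pi\Delta\bar u=\Pi\nabla^\perp(\nu\cdot\bar u)$, and
\begin{equation}\label{F1}
|F_1|_2\le|F|_2+C\|u\|_1,\qquad\int_I|F_1|_2^2\le CK^2.
\end{equation}

Define $m=(\overline{|u|^2})^{1/2}$, a function on $M$. Then
\begin{equation}\label{p}
|\nabla p|_r\le C\big|\,\overline{|u||\nabla u|}\,\big|_r\quad(\tfrac43\le r\le2),\qquad|p|_r\le C|m|_{2r}^2\quad(2\le r\le3).
\end{equation}
The first bound is the boundedness of $\Pi$. The second follows by duality from Neumann regularity, since $\int_Mp\,\Delta\psi=-\int_M\overline{u\otimes u}:\nabla^2\psi$ whenever $\partial_n\psi=0$.

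For $2<q\le4$ put
\[
d_q=\big(\overline{|u|^{q-2}|\nabla u|^2}\big)^{1/2},\qquad\cD_q=\int_\cO|u|^{q-2}|\nabla_3u|^2+|u|_q^q.
\]
The inequalities of Cauchy--Schwarz and Jensen in $z$ give
\begin{equation}\label{m}
m|\nabla m|\le\overline{|u||\nabla u|}\le d_q\,m^{2-q/2},\qquad\text{and hence}\qquad\|m^{q/2}\|_{H^1(M)}^2\le4\cD_q.
\end{equation}

The use of a two-dimensional pressure in $L^q$ estimates comes from \cite{CT,KZ}. The additional point in the next lemma is the factor $\eps$. Exploiting an exponent close to $2$ is in the spirit of Meyers' elliptic estimate \cite{Me}.

\begin{lemma}\label{l:key}
Let $0<\eps\le1$ and $q=2+\eps$. Then, with $C$ depending only on $M$,
\[
\Big|\int_\cO\nabla p\cdot|u|^\eps u\Big|\le C\eps\,|u|_2\,\cD_q.
\]
\end{lemma}
\begin{proof}
As $p$ does not depend on $z$, only the vertical average of $|u|^\eps u$ matters. Write
\[
\overline{|u|^\eps u}=m^\eps\bar u+e,\qquad e=\overline{(|u|^\eps-m^\eps)u}.
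\]
For $\varrho\ge0$ we have $\varrho|\varrho^\eps-1|\le\eps(1+\varrho^2)$. Indeed, $\varrho^\eps-1\le\eps(\varrho-1)$ if $\varrho\ge1$, and $1-\varrho^\eps\le\eps\log(1/\varrho)$ if $0<\varrho\le1$. Where $m>0$, take $\varrho=|u|/m$, so that $\overline{\varrho^2}=1$. This gives
\[
|e|\le2\eps\,m^{1+\eps},
\]
which is trivial where $m=0$. Next, $\nabla\cdot\bar u=0$ and $|\bar u|\le m$. So \eqref{m} gives
\[
|\nabla\cdot(m^\eps\bar u)|\le\eps m^\eps|\nabla m|\le\eps m^{\eps/2}d_q.
\]
(To justify this near the zeros of $m$, replace $m$ by $(m^2+\delta)^{1/2}$ and let $\delta\to0$.) Also $m^\eps\bar u\cdot n=0$ on $\partial M$.

Let $N=\int_Mm^{4+\eps}$. Integrating by parts and using \eqref{p} and H\"older's inequality,
\[
\Big|\int_M\nabla p\cdot m^\eps\bar u\Big|\le\eps\,|p|_{(4+\eps)/2}\,N^{\frac{\eps/2}{4+\eps}}\,|d_q|_2\le C\eps N^{1/2}\cD_q^{1/2}.
\]
For the other term take $r=(4+\eps)/3$, so that $r'=(4+\eps)/(1+\eps)$. By \eqref{p} and \eqref{m},
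\[
\Big|\int_M\nabla p\cdot e\Big|\le C\eps\,|d_qm^{1-\eps/2}|_r\,|m^{1+\eps}|_{r'}\le C\eps\,|d_q|_2\,N^{\frac{1-\eps/2}{4+\eps}}N^{\frac{1+\eps}{4+\eps}}\le C\eps N^{1/2}\cD_q^{1/2}.
\]
Finally, the embedding $W^{1,1}(M)\subset L^2(M)$ and \eqref{m} give
\[
N^{1/2}=|m^{1+q/2}|_2\le C|m|_2\|m^{q/2}\|_{H^1(M)}\le C|u|_2\cD_q^{1/2}.\qedhere
\]
\end{proof}

\subsection{$L^{2+\eps}$ And $L^4$ Estimates}

\begin{lemma}\label{l:Lq}
Let $2<q\le4$. Suppose that, for a constant $\Theta\ge0$ and almost every time,
\begin{equation}\label{hyp}
\Big|\int_\cO\nabla p\cdot|u|^{q-2}u\Big|\le\tfrac14\cD_q+\Theta.
\end{equation}
Then $\sup_I|u|_q^q+\int_I\cD_q\le C(K^2+\Theta)^{q/2}$, with $C$ independent of $q$.
\end{lemma}
\begin{proof}
Test \eqref{u} with $|u|^{q-2}u$. The transport term vanishes. There is no boundary term, since $\partial_nu\cdot u=0$ on $\Gamma_s$ and $u_z=0$ on $\Gamma_u\cup\Gamma_b$. As $2(q-2)\le q$,
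\[
\int_\cO|F_1||u|^{q-1}\le|F_1|_2\,\big||u|^{q/2}\big|_4\,\big||u|^{q/2-1}\big|_4\le C|F_1|_2\cD_q^{1/2}|u|_q^{q/2-1}.
\]
Hence $y=1+|u|_q^q$ satisfies $y'+\cD_q\le Cy+C(|F_1|_2^2+\Theta)y^{1-2/q}$. Apply Gronwall's inequality to $y^{2/q}$, using \eqref{F1} and $|u(s)|_q\le CK$. This bounds $y$, and integration then bounds $\int_I\cD_q$.
\end{proof}

\begin{lemma}\label{l:L4}
We have $\sup_I|u|_4^4+\int_I\cD_4\le\cK$.
\end{lemma}
\begin{proof}
Take $\eps=c/R$ with $c$ small. By Lemma \ref{l:key}, \eqref{hyp} holds for $q=2+\eps$ and $\Theta=0$. Therefore $|m|_{2+\eps}^{2+\eps}\le|u|_{2+\eps}^{2+\eps}\le CK^3$ on $I$. For every level $\lambda>0$ it follows that
\begin{equation}\label{tail}
|m1_{\{m>\lambda\}}|_2^2\le C\lambda^{-\eps}K^3.
\end{equation}

Now let $q=4$. Integrating by parts and using \eqref{p},
\[
\Big|\int_\cO\nabla p\cdot|u|^2u\Big|\le C\int_M|p|\,m\,d_4\le C|m^3|_2\,\cD_4^{1/2}.
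\]
Apply $W^{1,1}(M)\subset L^2(M)$ to $(m^3-\lambda^3)_+$. By \eqref{m} and \eqref{tail},
\[
|m^3|_2\le C\lambda^3+C|m1_{\{m>\lambda\}}|_2\|m^2\|_{H^1(M)}\le C\lambda^3+C(\lambda^{-\eps}K^3)^{1/2}\cD_4^{1/2}.
\]
Choose $\lambda=(C'K^3)^{1/\eps}$ with $C'$ large. Then $\lambda\le\cK$, and \eqref{hyp} holds for $q=4$ with $\Theta=C\lambda^6$. Lemma \ref{l:Lq} applies again.
\end{proof}

\subsection{$H^1$ Estimates}

From here on no further exponential may be lost. As in \cite{Ka}, we therefore integrate the differential inequalities directly against \eqref{en}, without Gronwall's lemma. Write
\[
\cE(\phi)=\sup_I|\phi|_2^2+\int_I\|\phi\|_{H^1}^2.
\]
Since $w$ vanishes at the bottom and $w_z=-\nabla\cdot u$, we have $\sup_zw^2\le2\,\overline{|w||\nabla\cdot u|}$. Hence
\begin{equation}\label{wphi}
|w\phi_z|_2^2\le C|w|_{4,2}\,|\nabla u|_{4,2}\,|\phi_z|_{4,2}^2.
\end{equation}
By the second inequality in \eqref{aniso}, this implies
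\begin{equation}\label{wphi2}
\int_I|w\phi_z|_2^2\le C\,\cE(w)^{1/2}\cE(\nabla u)^{1/2}\cE(\phi_z).
\end{equation}

\noindent{\bf The vertical velocity.} We estimate $w$ from an equation of its own, an idea also used in \cite{FGHHKW}. Let $\Psi=\int_{-1}^zu\,dz'$, so that $w=-\nabla\cdot\Psi$. The function $\Psi$ inherits the lateral boundary conditions. Integrating \eqref{u} in $z$ gives
\begin{equation}\label{Psi}
\partial_t\Psi+L\Psi=\Phi:=u_z-wu+\int_{-1}^z\big(F_1-\nabla p-\nabla\cdot(u\otimes u)\big)\,dz'.
\end{equation}
By \eqref{F1} and \eqref{p},
\begin{equation}\label{Phi}
|\Phi|_2\le C\Big(|F|_2+\|u\|_1+|wu|_2+\big|\,\overline{|u||\nabla u|}\,\big|_2\Big).
\end{equation}
The last norm is at most $\cD_4^{1/2}$. We have $\|w\|_{H^1}\le C(|L\Psi|_2+\|u\|_1)$ and $|w|_2\le C\|u\|_1$. So, for any $\delta>0$,
\[
|wu|_2^2\le C|u|_4^2|w|_2^{1/2}\|w\|_{H^1}^{3/2}\le\delta|L\Psi|_2^2+C_\delta(1+|u|_4^8)\|u\|_1^2.
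\]
Test \eqref{Psi} with $L\Psi$ and integrate in time. By \eqref{en} and Lemma \ref{l:L4}, we get $\sup_I|\nabla\Psi|_2^2+\int_I|L\Psi|_2^2\le\cK$. Thus
\begin{equation}\label{Ew}
\cE(w)\le\cK.
\end{equation}

\noindent{\bf The vertical derivatives.} Both $\phi=u$ and $\phi=\theta$ satisfy $\partial_t\phi-\Delta_3\phi+w\phi_z=g_\phi$, where
\[
g_u=F_1-\nabla p-u\cdot\nabla u,\qquad g_\theta=G-u\cdot\nabla\theta.
\]
Let $a=0$ for $u$ and $a=\alpha$ for $\theta$. Separation of variables shows that
\[
\int_\cO\Delta\phi\cdot\phi_{zz}=|\nabla\phi_z|_2^2+a\int_{\Gamma_u}|\nabla\phi|^2.
\]
Since $w=0$ on $\Gamma_u\cup\Gamma_b$ and $u\cdot n=0$ on $\Gamma_s$,
\[
\int_\cO w\phi_z\cdot\phi_{zz}=\frac12\int_\cO(\nabla\cdot u)|\phi_z|^2=-\int_\cO(u\cdot\nabla\phi_z)\cdot\phi_z.
\]
As $\phi_z$ vanishes on $\Gamma_b$, the last integral is at most $C|u|_4|\phi_z|_2^{1/4}|\nabla_3\phi_z|_2^{7/4}$ in absolute value. Testing the equation with $-\phi_{zz}$ therefore gives
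\[
\frac d{dt}\Big(|\phi_z|_2^2+a\int_{\Gamma_u}|\phi|^2\Big)+|\nabla_3\phi_z|_2^2\le C|u|_4^8|\phi_z|_2^2+C|g_\phi|_2^2.
\]
By \eqref{en} and Lemma \ref{l:L4},
\begin{equation}\label{Ez}
\cE(\phi_z)\le\cK+C\int_I|g_\phi|_2^2.
\end{equation}

\noindent{\bf Proof of Theorem \ref{t:det}.} Let $X_\phi=1+\sup_I\|\phi\|_1^2+\int_I\|\phi\|_2^2$, which is finite for $\phi=u,\theta$. By \eqref{F1}, \eqref{p} and Lemma \ref{l:L4}, $\int_I|g_u|_2^2\le\cK$. So $\cE(u_z)\le\cK$. From \eqref{L1}, \eqref{wphi2} and \eqref{Ew},
\[
X_u\le CK^2+C\int_I\big(\cD_4+|wu_z|_2^2\big)\le\cK X_u^{1/2}.
\]
Hence $X_u\le\cK$. For the temperature,
\[
\int_I|u\cdot\nabla\theta|_2^2\le C\sup_I|u|_6^2\int_I\|\theta\|_1\|\theta\|_2\le\cK X_\theta^{1/2}.
\]
By \eqref{Ez} and \eqref{wphi2}, also $\int_I|w\theta_z|_2^2\le\cK\,\cE(\theta_z)\le\cK X_\theta^{1/2}$. Now \eqref{L1} gives $X_\theta\le\cK X_\theta^{1/2}$, and so $X_\theta\le\cK$.\qed

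\subsection{$H^2$ Estimates}

We return to the stochastic equation, under \eqref{N}.

\begin{lemma}\label{l:H2}
Let $-2\le s\le-1$, and let $U=Y+Z$ be a strong solution on $[s,0]$. Suppose that $\zeta$, $\|Y(s)\|_2$ and $\sup_{[s,0]}\|Y\|_1$ are at most $\Lambda$, where $\Lambda\ge2$. Then
\[
\|U\|_{C^\gamma([s,0];D(A^{3/4}))}+\|Y(0)\|_2\le\Lambda^C.
\]
\end{lemma}
\begin{proof}
By \eqref{B1}, the right side of \eqref{Y} is Lipschitz from bounded sets of $D(A^{3/4})$ to $\cH$. So \eqref{Y} is locally solvable in $C(D(A^{3/4}))$, and the solution continues as long as this norm stays bounded. By uniqueness it equals $Y$. To show that $Y$ is bounded in $D(A^{3/4})$ on $[s,0]$, it therefore suffices to estimate
\[
N=1+\sup_I\|Y\|_{3/2},\qquad I=[s,t]\subset[s,0],
\]
under the assumption that $N$ is finite.

Write $Y=(u,\theta)$ and $w=w(u)$. Interpolation gives $\|Y\|_{9/8}\le\Lambda N^{1/4}$. By \eqref{B1} with parameters $\frac18$ and $\frac78$, the force \eqref{F} satisfies $|\cF|_2\le C(1+\|Z\|_2)^2(1+\|Y\|_{9/8})$. By \eqref{aniso},
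\[
|wu|_2+\big|\,\overline{|u||\nabla u|}\,\big|_2\le C|\nabla u|_{16/7,2}|u|_{16,2}\le C\|u\|_{9/8}\|u\|_1.
\]
In view of \eqref{Phi}, both $\cF$ and $\Phi$ have norm at most $\Lambda^CN^{1/4}$ in $L^{32}(I;L^2)$.

The kernels $t^{-3/4}$ and $t^{-15/16}$ belong to $L^{32/31}(0,2)$. Duhamel's formula for \eqref{Psi} thus gives
\[
|w|_{4,2}\le C|L^{3/4}\Psi|_2\le\Lambda^CN^{1/4}\qquad\text{on }I.
\]
By \eqref{wphi} and \eqref{aniso}, $|wY_z|_2\le\Lambda^CN^{13/8}$. Also $|u\cdot\nabla Y|_2\le|u|_6|\nabla Y|_3\le C\Lambda N$. Duhamel's formula for $Y'+AY=\cF-B(Y,Y)$ now gives $\|Y\|_{15/8}\le\Lambda^CN^{13/8}$ on $I$. Since $\|Y\|_{3/2}\le\|Y\|_1^{3/7}\|Y\|_{15/8}^{4/7}$, we obtain $N\le\Lambda^CN^{13/14}$. Hence $N\le\Lambda^C$, and this holds up to $t=0$.

The right side of \eqref{Y} is now bounded by $\Lambda^C$ in $L^\infty(\cH)$. So \eqref{L2} gives the H\"older bound for $Y$, and hence for $U$. By \eqref{B1}, the right side of \eqref{Y} is then bounded by $\Lambda^C$ in $C^\gamma(\cH)$, and \eqref{L3} completes the proof.
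\end{proof}

\begin{lemma}\label{l:lip}
Let $U_1,U_2$ be strong solutions on $[-1,0]$ for the same path. Suppose that their norms in $C^\gamma([-1,0];D(A^{3/4}))$ are at most $J$, where $J\ge2$. Then
\[
\|U_1(0)-U_2(0)\|_2\le e^{CJ^4}|U_1(-1)-U_2(-1)|_2.
\]
\end{lemma}
\begin{proof}
The difference $D=U_1-U_2$ satisfies
\[
D'+AD=g:=-B(U_1,D)-B(D,U_2)-ED,\qquad|g|_2\le CJ\|D\|_{3/2}.
\]
Let $h=|D(-1)|_2$. Testing with $D$ and using \eqref{B2} with parameter $\frac12$ gives
\[
\frac d{dt}|D|_2^2+\|D\|_1^2\le CJ^4|D|_2^2.
\]
So $\|D\|_1\le e^{CJ^4}h$ at some time in $[-1,-\frac34]$. By \eqref{diff}, there is then $s\in[-\frac34,-\frac12]$ with $\|D(s)\|_2\le e^{CJ^4}h$.

For $\lambda\ge1$ let $N_\lambda=\sup_{s\le t\le0}e^{-\lambda(t-s)}\|D(t)\|_{3/2}$. Duhamel's formula gives
\[
N_\lambda\le\|D(s)\|_{3/2}+CJ\lambda^{-1/4}N_\lambda.
\]
Taking $\lambda$ to be a large multiple of $J^4$, we get $\sup_{[s,0]}\|D\|_{3/2}\le e^{CJ^4}h$. By \eqref{L2}, a bound of the same form holds for $D$ in $C^\gamma([s,0];D(A^{3/4}))$. By \eqref{B1} it holds for $g$ in $C^\gamma([s,0];\cH)$. Now apply \eqref{L3}.
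\end{proof}

\end{document}
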